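\documentclass{article}

\usepackage[a4paper, total={6.6in, 9in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\proba{\mathbb{P}}
\newcommand\X{\mathcal{X}}
\newcommand\Y{\mathcal{Y}}
\newcommand\V{\mathcal{V}}
\newcommand\Lc{\mathcal{L}}
\newcommand\PX{\mathcal{P}(\mathcal{X})}
\newcommand\Pk{\mathcal{P}_\kappa(\mathcal{X})}
\newcommand\Bk{B^\infty_\kappa(\mathcal{X})}
\newcommand\e{\mathrm{e}}
\newcommand\ind{\mathbf{1}}
\newcommand\eps{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the large deviations principle for diffusions\\
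in weighted topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferr\'e and Stoltz showed that, under a Lyapunov condition, the empirical
measure of a hypoelliptic diffusion satisfies a large deviations principle (LDP)
in a topology generated by unbounded measurable functions. We give an elementary
proof of their theorem. One inequality, obtained by cutting and gluing
trajectories, yields the LDP, the convexity of the rate function and its
independence of the starting point. A second one, which follows from Hoeffding's
lemma, identifies the points of finite rate and of zero rate. The argument
involves no spectral theory, no change of measure and no ergodic theorem, and it
removes several auxiliary hypotheses.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Time averages along a diffusion are the usual means of computing expectations
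under its invariant measure. Their rare fluctuations are described by the theory
of Donsker and Varadhan~\cite{DV1,DV3}, which in its classical form deals with
bounded observables. Many quantities of interest, such as moments, are unbounded.
Following Wu~\cite{Wu01} and Kontoyiannis and Meyn~\cite{KM}, Ferr\'e and
Stoltz~\cite[Theorem~1]{FS} obtained an LDP covering the observables that are
negligible at infinity compared with $-\Lc W/W$, where $\Lc$ is the generator and
$W$ is a Lyapunov function.

Their proof is spectral. For every observable, the Feynman--Kac semigroup is
shown to be regularizing and compact on a weighted space. The Krein--Rutman
theorem provides a principal eigenvalue, whose simplicity follows from Harris'
ergodic theorem for a Doob transform. Perturbation theory then shows that the
free energy is differentiable, and an infinite-dimensional G\"artner--Ellis
theorem gives the LDP. Spectral gaps are also the basis of~\cite{KM} and of the
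more recent work~\cite{GNW} on killed processes. Another possibility is to start
from Wu's LDP for bounded observables~\cite[Theorem~2.1 and Corollary~2.2]{Wu01}
and truncate. This leaves the main difficulty inside the quoted theorem, which
builds on the general theory of~\cite{Wu00}.

We use instead the subadditive method of Ruelle~\cite{Ruelle},
Lanford~\cite{Lanford} and Bahadur and Zabell~\cite{BZ}. Its classical version
for Markov processes~\cite{Stroock,DS,DZ} requires the transition probabilities
from any two points to be uniformly comparable, which already fails for the
Ornstein--Uhlenbeck process. The work closest to ours in method is that of
Daures~\cite{Dau25,Dau26}. In~\cite{Dau26}, trajectories are sliced and stitched
using a comparison of densities on compact sets only. This gives a weak LDP, in
the weak topology, for discrete-time chains that need not be irreducible. Our
observation is that, under the Lyapunov condition, such surgery reduces to a
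single application of Fubini's theorem, and that it can be done directly in the
weighted topology.

\paragraph{Main results.}
We prove the theorem of Ferr\'e and Stoltz, restated as Theorem~\ref{theo:LDP}
below, from two properties of the diffusion: its transition density is continuous
and positive, and
\begin{equation}
\label{eq:intro}
\E_x\Big[\e^{\int_0^t\Psi(X_s)\,ds}\Big]\leq W(x),\qquad \Psi=-\frac{\Lc W}{W}.
\end{equation}
The idea is the following. By~\eqref{eq:intro}, we may discard the trajectories
along which the average of $\Psi$ is large. Any other trajectory spends nearly
all its time in a compact set, so a slight trimming leaves a piece that begins
and ends there. On that set the density is bounded above and below. The pieces
can therefore be put end to end, at the price of a constant factor per junction.
This is Lemma~\ref{lem:gluing}, and the LDP follows from it by a covering
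argument. The existence of the free energy is then a consequence of the LDP, and
its differentiability is never needed.

Several of the devices we use are known. The bound~\eqref{eq:intro} is used
in~\cite{DV3,Wu01,FS}. Gluing pieces of two kinds, so as to get existence and
convexity of the rate function together, is done in~\cite{CJPS,Dau25,Dau26}.
Working with linear forms, and checking afterwards that those of finite rate are
measures, is a standard approach to Sanov's theorem; see~\cite{deA}
and~\cite[Section~6.2]{DZ}. Finally, inequality~\eqref{eq:almostinv} is a version
of the almost invariance estimate of~\cite{DV1}.

Two points in the wording of~\cite{FS} need care, since the statement is false if
either is read literally. The control system has to be written with the
Stratonovich drift, and almost sure convergence has to be understood one
neighborhood at a time. In both cases we adopt the meaning required by the proof
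in~\cite{FS}, and give a counterexample to the other one
(Remarks~\ref{rem:assumptions} and~\ref{rem:as}).

\paragraph{Organization of the work.}
Section~\ref{sec:LDP} contains the assumptions and the theorem, and
Section~\ref{sec:discussion} comments on the scope of the method. The theorem is
proved in Section~\ref{sec:proofs}. The appendices state the classical results
that we quote, check the positivity of the density, and present the
counterexample concerning the drift.

\section{Large deviations principle}
\label{sec:LDP}

\subsection{Setting}
\label{sec:setting}

Let $\X=\R^d$, let $B$ be a Brownian motion in $\R^m$, and consider the It\^o
equation
\begin{equation}
\label{eq:SDE}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,
\end{equation}
whose generator is $\Lc=b\cdot\nabla+S:\nabla^2$ with $S=\sigma\sigma^T/2$. The
symbols $\proba_x$ and $\E_x$ refer to the solution started at $x$, and
$P_t\varphi(x)=\E_x[\varphi(X_t)]$. We write $|A|$ for the Lebesgue measure of a
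Borel set~$A$. The empirical measure over a bounded set of times $A$ with $|A|>0$
is
\[
L_A=\frac1{|A|}\int_A\delta_{X_s}\,ds,\qquad\text{and}\qquad L_t=L_{[0,t]}.
\]

Given a measurable and locally bounded weight $\kappa:\X\to[1,+\infty)$, let
$\Bk$ be the Banach space of measurable functions $f$ such that
$\|f\|_\kappa=\sup_\X|f|/\kappa$ is finite. Let $\PX$ be the set of probability
measures on~$\X$, and $\Pk=\{\nu\in\PX:\nu(\kappa)<+\infty\}$. The
$\tau^\kappa$-topology on $\Pk$ is generated by the maps $\nu\mapsto\nu(f)$ for
$f\in\Bk$. Since paths are continuous, $L_A$ always belongs to $\Pk$. For
$\Gamma\subset\PX$, we denote by $\mathring\Gamma$ and $\bar\Gamma$ the interior
and the closure of $\Gamma\cap\Pk$ in this topology. Inner and outer
probabilities are written $\underline\proba_x$ and $\overline\proba_x$.

A function $F$ has compact level sets if $\{F\leq a\}$ is compact for every
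$a\in\R$. A nonnegative, possibly infinite, function with this property is called
a good rate function.

\subsection{Statement of the main results}
\label{sec:results}

The first two assumptions concern the transition kernel at fixed times.

\begin{assumption}[Hypoellipticity]
\label{as:hypo}
The coefficients $b$ and $\sigma$ are smooth, and $\Lc=A_0+\sum_{i=1}^kA_i^2$ for
smooth vector fields $A_0,\dots,A_k$. At every point, $\R^d$ is spanned by
$A_1,\dots,A_k$ together with the iterated brackets
$[A_i,A_j]$, $[[A_i,A_j],A_l],\dots$, whose indices range over $\{0,\dots,k\}$.
\end{assumption}

\begin{assumption}[Controllability]
\label{as:control}
Let $\tilde b=b-\frac12\sum_{j}(\sigma_j\cdot\nabla)\sigma_j$, where the
$\sigma_j$ are the columns of~$\sigma$. For all $x,y\in\X$ and $T>0$, there is
$u\in C^0([0,T],\R^m)$ such that $\dot\phi=\tilde b(\phi)+\sigma(\phi)u$ has a
solution with $\phi(0)=x$ and $\phi(T)=y$.
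\end{assumption}

This assumption serves only to ensure irreducibility,
\begin{equation}
\label{eq:irr}
\proba_x(X_t\in O)>0\quad\text{for all $t>0$, $x\in\X$ and nonempty open
$O\subset\X$},
\end{equation}
and it may be replaced by~\eqref{eq:irr} throughout. The third assumption
controls excursions and determines the admissible weights.

\begin{assumption}[Lyapunov condition]
\label{as:lyap}
There is a $C^2$ function $W:\X\to[1,+\infty)$ such that both $W$ and
$\Psi=-\Lc W/W$ have compact level sets. The weight $\kappa$ satisfies
$\Psi(x)/\kappa(x)\to+\infty$ as $|x|\to+\infty$.
\end{assumption}

\begin{remark}[Comparison with the assumptions of~\cite{FS}]
\label{rem:assumptions}
We do not need polynomial bounds on the coefficients, the second Lyapunov
function~$\mathscr W$, the smoothness of~$\kappa$, the condition on its level
sets, or the inequality $\Lc(\kappa W)\leq c\kappa W$. In~\cite{FS} the second
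order part of $\Lc$ is expressed through the operators
$A_i^\dag A_i=-A_i^2-(\operatorname{div}A_i)A_i$. Sign convention aside, this
changes $A_0$ by a combination of $A_1,\dots,A_k$, and the bracket condition is
unaffected.

The control system of~\cite{FS} is written with $b$, and~\eqref{eq:irr} is
deduced there from the support theorem, which involves~$\tilde b$. The two drifts
agree when $\sigma$ is constant, as in all the applications of~\cite{FS}. In
general, controllability with $b$ implies neither~\eqref{eq:irr} nor the theorem;
see Appendix~\ref{sec:example}.
\end{remark}

These assumptions have the following standard consequence, which is also taken as
a starting point in~\cite{FS}. A proof is included in Appendix~\ref{sec:density}.

\begin{proposition}
\label{prop:density}
Under Assumptions~\ref{as:hypo}, \ref{as:control} and~\ref{as:lyap},
equation~\eqref{eq:SDE} has a unique global strong solution. For each $t>0$, it
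has a transition density $p_t$ which is continuous and positive on $\X\times\X$.
\end{proposition}

We come to the theorem, which is proved in Section~\ref{sec:proofs}.

\begin{theorem}
\label{theo:LDP}
Under Assumptions~\ref{as:hypo}, \ref{as:control} and~\ref{as:lyap}, the
diffusion has a unique invariant probability measure~$\mu$, and the following
holds for every $x\in\X$.
\begin{enumerate}
\item[(i)] For each $f\in\Bk$, the limit
\begin{equation}
\label{eq:lambda}
\lambda(f)=\lim_{t\to+\infty}\frac1t\log\E_x\Big[\e^{\int_0^tf(X_s)\,ds}\Big]
\end{equation}
exists, is finite and is independent of~$x$. The functional $\lambda$ is convex.

\item[(ii)] The function defined on $\PX$ by
\begin{equation}
\label{eq:I}
I(\nu)=
\begin{cases}
\displaystyle\sup_{f\in\Bk}\{\nu(f)-\lambda(f)\}
 &\text{if $\nu\in\Pk$ and $\nu\ll\mu$},\\
+\infty&\text{otherwise},
\end{cases}
\end{equation}
is a good rate function for the $\tau^\kappa$-topology, and for every
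$\Gamma\subset\PX$,
\begin{equation}
\label{eq:LDP}
-\inf_{\mathring\Gamma}I
\leq\liminf_{t\to+\infty}\frac1t\log\underline\proba_x(L_t\in\Gamma)
\leq\limsup_{t\to+\infty}\frac1t\log\overline\proba_x(L_t\in\Gamma)
\leq-\inf_{\bar\Gamma}I.
\end{equation}

\item[(iii)] The function $I$ vanishes at $\mu$ and nowhere else.

\item[(iv)] For every $\tau^\kappa$-neighborhood $\mathcal U$ of $\mu$, it holds
$\proba_x$-almost surely that $L_t\in\mathcal U$ for all sufficiently large~$t$.
\end{enumerate}
\end{theorem}

Whenever $\{L_t\in\Gamma\}$ is an event, both probabilities in~\eqref{eq:LDP}
equal $\proba_x(L_t\in\Gamma)$. The statement therefore covers any convention on
the measurability of~$\Gamma$.

\begin{remark}[Almost sure convergence]
\label{rem:as}
The almost sure convergence of $L_{t_n}$ to $\mu$ is stated in~\cite{FS} for
$t_n/\log n\to+\infty$, and is proved there for each fixed neighborhood
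of~$\mu$. Item~(iv) gives the same conclusion for any $t_n\to+\infty$. In general
the exceptional null set must depend on the neighborhood. Indeed, the planar
process $dX_t=-X_t\,dt+\sqrt2\,dB_t$ satisfies the assumptions with
$W(x)=\e^{|x|^2/4}$ and $\kappa=1$. By Girsanov's theorem, its range $D$ is
almost surely Lebesgue-null, like that of planar Brownian motion. Hence
$\mu(D)=0$, while $L_t(D)=1$ for all~$t$.
\end{remark}

\section{Conclusion and perspectives}
\label{sec:discussion}

The weighted LDP requires no information on tilted dynamics. It follows from the
moment bound~\eqref{eq:intro} and from bounds on the original transition density
over compact sets. The weight adds almost nothing to the work, because the
estimate that keeps a trajectory in a compact set most of the time also makes the
discarded times negligible in the weighted norm.

The spectral approach retains its own uses. It produces eigenfunctions, a
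spectral gap and the differentiability of~$\lambda$. These are not part of
Theorem~\ref{theo:LDP}, and we do not recover them, nor the further
representations of $I$ given in~\cite[Section~3]{FS}. Moreover, the results
of~\cite{Wu01,GNW} apply to strong Feller processes that need not have a
continuous density. It would be interesting to know whether an equally short
argument exists in that generality.

\section{Proofs}
\label{sec:proofs}

Assumptions~\ref{as:hypo}, \ref{as:control} and~\ref{as:lyap} are in force. Fix
$c_0\geq0$ such that $\Phi=\Psi+c_0$ is nonnegative. Since $\kappa$ is locally
bounded and $\kappa/\Phi\to0$ at infinity, for every $\delta>0$ there is
$C_\delta\geq 0$ such that
\begin{equation}
\label{eq:kappa}
\kappa\leq\delta\Phi+C_\delta.
\end{equation}

Let $\Y$ be the dual of the Banach space $\Bk$, with the weak-$*$ topology. It
contains $\Pk$, on which it induces the $\tau^\kappa$-topology. A basis of
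neighborhoods of $0$ in $\Y$ is the family $\V$ of the sets
\[
V=\big\{\ell\in\Y:\ |\ell(f_1)|<1,\dots,|\ell(f_k)|<1\big\},
\qquad k\geq1,\quad f_1,\dots,f_k\in\Bk.
\]
Each $V\in\V$ is open, convex and symmetric, and contains a ball around $0$ for
the dual norm. The sets $\{L_A\in\ell+V\}$ are events, since they involve
finitely many real random variables.

\subsection{Cutting and gluing trajectories}

We first record what the Lyapunov condition provides. The average of $\Phi$ is
rarely large, and when it is not, deleting a small fraction of the times hardly
changes the empirical measure.

\begin{lemma}
\label{lem:lyap}
For all $x\in\X$ and $t,N>0$,
\begin{equation}
\label{eq:tail}
\E_x\big[\e^{tL_t(\Phi)}\big]\leq W(x)\,\e^{c_0t},\qquad
\proba_x\big(L_t(\Phi)>N\big)\leq W(x)\,\e^{-(N-c_0)t}.
\end{equation}
Moreover, given $N>0$ and $V\in\V$, every sufficiently small $\eps>0$ has the
following property: for all $t>0$ and all Borel sets $A\subset[0,t]$,
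\begin{equation}
\label{eq:delete}
L_t(\Phi)\leq N\ \text{ and }\ |A|\geq(1-2\eps)t
\quad\Longrightarrow\quad L_t-L_A\in V.
\end{equation}
\end{lemma}

\begin{proof}
By It\^o's formula, $W(X_t)\exp\big(\int_0^t\Psi(X_s)\,ds\big)$ is a nonnegative
local martingale, so its expectation is at most $W(x)$. Since $W\geq1$, this
gives~\eqref{eq:intro} and the first bound in~\eqref{eq:tail}. The second follows
by Markov's inequality.

Next, let $|A|=(1-\eta)t$ with $\eta\leq2\eps\leq1/2$, so that
$\eta/|A|\leq1/t$. If $|f|\leq\kappa$, then~\eqref{eq:kappa} gives
\[
|L_t(f)-L_A(f)|
=\bigg|\frac1t\int_{[0,t]\setminus A}f(X_s)\,ds
 -\frac\eta{|A|}\int_Af(X_s)\,ds\bigg|
\leq\delta L_t(\Phi)+2\eta C_\delta.
\]
When $L_t(\Phi)\leq N$, the dual norm of $L_t-L_A$ is thus at most
$\delta N+4\eps C_\delta$. It suffices to choose first $\delta$ and then $\eps$
small.
\end{proof}

The next inequality is the heart of the proof. Its two sides have different
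starting points, and it bounds a lower limit from below by an upper limit.

\begin{lemma}
\label{lem:gluing}
Let $x,y\in\X$, $V\in\V$, $\ell_1,\ell_2\in\Y$ and $\ell=(\ell_1+\ell_2)/2$. Then
\begin{equation}
\label{eq:gluing}
\liminf_{t\to+\infty}\frac1t\log\proba_x(L_t\in\ell+3V)\geq
\limsup_{T\to+\infty}\frac1{2T}
\log\Big[\proba_y(L_T\in\ell_1+V)\,\proba_y(L_T\in\ell_2+V)\Big].
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Let $a>0$ be such that it is
strictly larger than~$-a$. Set $N=c_0+3a$, and take $\eps\in(0,1/6)$ small enough
for~\eqref{eq:delete} to hold. Define
\[
K=\{\Phi\leq6N/\eps\}\cup\{x\},\qquad
M=\frac{\max_{K\times K}p_1}{\min_{K\times K}p_1}.
\]
The set $K$ is compact, so $1\leq M<+\infty$ by Proposition~\ref{prop:density}.
For $T>0$, write
\[
\pi_i=\proba_y(L_T\in\ell_i+V),\qquad R=(1-2\eps)T,\qquad h=R+1.
\]
By the choice of~$a$, and because $M$ does not depend on~$T$, we can fix a large
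$T$ such that
\begin{equation}
\label{eq:T}
\pi_1\pi_2\geq\e^{-2aT},\qquad \eps T\geq1,\qquad W(y)\,\e^{-aT}\leq\frac12,
\qquad\frac{aT+\log(4M)}{h}\leq\frac a{1-3\eps}.
\end{equation}
In particular $h\leq(1-\eps)T$.

The pieces to be glued consist of one unit of transition time followed by a block
of length~$R$. For $r\geq0$ and $i\in\{1,2\}$, let
\[
G_i(r)=\big\{X_{r+1}\in K,\ X_{r+h}\in K,\ L_{[r+1,r+h]}\in\ell_i+2V\big\},
\qquad q_i=\inf_{z\in K}\proba_z\big(G_i(0)\big).
\]
The Markov property at time $1$ gives
$\proba_z(G_i(0))=\int_Kp_1(z,w)\,\proba_w(X_R\in K,\,L_R\in\ell_i+2V)\,dw$.
By the definition of~$M$, it follows that
\begin{equation}
\label{eq:compare}
q_i\leq\proba_z\big(G_i(0)\big)\leq Mq_i\qquad\text{for all }z\in K.
\end{equation}

\paragraph{Step 1: Cutting.}
Let $H_i=\{L_T\in\ell_i+V,\ L_T(\Phi)\leq N\}$. Since
$\pi_i\geq\pi_1\pi_2\geq\e^{-2aT}$, we get from~\eqref{eq:tail} and~\eqref{eq:T}
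that
\[
\proba_y(H_i)\geq\pi_i-W(y)\,\e^{-3aT}\geq\pi_i/2.
\]
On $H_i$, the time spent outside $K$ during $[0,T]$ is at most $\eps T/6$. As $r$
runs over $[0,\eps T]$, the three times $r$, $r+1$ and $r+h$ stay in $[0,T]$.
Hence $X_r$, $X_{r+1}$ and $X_{r+h}$ all lie in $K$ for a set of values of $r$ of
measure at least $\eps T/2$. For these values $G_i(r)$ occurs,
by~\eqref{eq:delete} applied to $[r+1,r+h]\subset[0,T]$. Using Fubini's theorem,
then the Markov property at time $r$ and~\eqref{eq:compare}, we obtain
\begin{equation}
\label{eq:cut}
\frac{\pi_i}4\leq\frac{\proba_y(H_i)}2
\leq\frac1{\eps T}\int_0^{\eps T}\proba_y\big(\{X_r\in K\}\cap G_i(r)\big)\,dr
\leq Mq_i.
\end{equation}

\paragraph{Step 2: Gluing.}
For $t\geq2h$, let $n=\lfloor t/(2h)\rfloor$ and
\[
G=G_1(0)\cap G_2(h)\cap G_1(2h)\cap\dots\cap G_2\big((2n-1)h\big).
\]
The starting point $x$ is in $K$, and each of these $2n$ events leaves the
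process in $K$ at the beginning of the next one. The Markov property,
\eqref{eq:cut} and~\eqref{eq:T} therefore give
\[
\proba_x(G)\geq(q_1q_2)^n
\geq\bigg(\frac{\e^{-aT}}{4M}\bigg)^{2n}
\geq\bigg(\frac{\e^{-aT}}{4M}\bigg)^{t/h}
\geq\e^{-at/(1-3\eps)}.
\]
Let $A=\bigcup_{j=0}^{2n-1}[jh+1,(j+1)h]\subset[0,t]$. On $G$, the measure $L_A$
is the average of $n$ elements of $\ell_1+2V$ and $n$ elements of $\ell_2+2V$, so
$L_A\in\ell+2V$ by convexity. As $t\to+\infty$, the ratio $|A|/t$ tends to
$R/h>R/T=1-2\eps$. For large $t$, \eqref{eq:delete} thus shows that
$L_t\in\ell+3V$ on $G\cap\{L_t(\Phi)\leq N\}$, and~\eqref{eq:tail} yields
\[
\proba_x(L_t\in\ell+3V)\geq\e^{-at/(1-3\eps)}-W(x)\,\e^{-3at}.
\]
Since $1/(1-3\eps)<2$, the left-hand side of~\eqref{eq:gluing} is at least
$-a/(1-3\eps)$. Let $\eps$ tend to $0$, and then let $-a$ increase to the
right-hand side of~\eqref{eq:gluing}.
\end{proof}

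\subsection{Proof of the large deviations principle}

The usual covering argument of the subadditive method (see
\cite[Section~4.1.2]{DZ}) now gives an LDP in~$\Y$. We write it out, which also
takes care of measurability.

\begin{lemma}
\label{lem:LDP}
There is a convex good rate function $J$ on $\Y$ such that, for all $x\in\X$, all
open $O\subset\Y$ and all closed $F\subset\Y$,
\begin{equation}
\label{eq:LDPY}
\liminf_{t\to+\infty}\frac1t\log\underline\proba_x(L_t\in O)\geq-\inf_OJ,\qquad
\limsup_{t\to+\infty}\frac1t\log\overline\proba_x(L_t\in F)\leq-\inf_FJ.
\end{equation}
The function $J$ has a zero. Moreover, $\{J<N-c_0\}$ is contained in the closure
$\mathcal C_N$ in $\Y$ of $\{\nu\in\PX:\nu(\Phi)\leq N\}$, for every $N>0$.
\end{lemma}

\begin{proof}
Define
\[
\underline s_x(\ell)=\inf_{V\in\V}\liminf_{t\to+\infty}
\frac1t\log\proba_x(L_t\in\ell+V),\qquad
\overline s_x(\ell)=\inf_{V\in\V}\limsup_{t\to+\infty}
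\frac1t\log\proba_x(L_t\in\ell+V).
\]
Lemma~\ref{lem:gluing} with $\ell_1=\ell_2$ shows that
$\underline s_x\geq\overline s_y$ for all $x,y\in\X$. All these functions
therefore coincide, and we call them $-J$. For general $\ell_1,\ell_2$, the same
lemma gives $J((\ell_1+\ell_2)/2)\leq(J(\ell_1)+J(\ell_2))/2$.

If $J(\ell)>a$, there is $V\in\V$ such that
\begin{equation}
\label{eq:local}
\limsup_{t\to+\infty}\frac1t\log\proba_x(L_t\in\ell+V)<-a,
\end{equation}
and then $J>a$ on the whole open set $\ell+V$. Thus $J$ is lower semicontinuous.
Being midpoint convex, it is convex.

By~\eqref{eq:kappa}, the set $\mathcal C_N$ is bounded in the dual norm, so it is
compact by the Banach--Alaoglu theorem. A point $\ell\notin\mathcal C_N$ has a
neighborhood disjoint from $\mathcal C_N$, and~\eqref{eq:tail} then gives
$J(\ell)\geq N-c_0$. This proves the last assertion and shows that $J$ is good.

The lower bound in~\eqref{eq:LDPY} holds because each $\ell\in O$ has a
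neighborhood $\ell+V\subset O$. For the upper bound, we may assume that
$\inf_FJ>0$. Let $0<a<\inf_FJ$ and $N=c_0+a$. Cover the compact set
$F\cap\mathcal C_N$ by finitely many sets $\ell_j+V_j$
satisfying~\eqref{eq:local}. Then
\[
\{L_t\in F\}\subset\{L_t(\Phi)>N\}\cup\bigcup_j\{L_t\in\ell_j+V_j\},
\]
so the upper limit in~\eqref{eq:LDPY} is at most $-a$, as required. Taking $F=\Y$
shows that $\inf J=0$, and this infimum is attained since $J$ is good.
\end{proof}

The free energy is obtained from the LDP by Laplace's method on the real line.

\begin{lemma}
\label{lem:duality}
For all $f\in\Bk$ and $x\in\X$, the limit~\eqref{eq:lambda} exists and is finite.
Moreover,
\begin{equation}
\label{eq:duality}
\lambda(f)=\sup_{\ell\in\Y}\{\ell(f)-J(\ell)\},\qquad
J(\ell)=\sup_{f\in\Bk}\{\ell(f)-\lambda(f)\}.
\end{equation}
\end{lemma}

\begin{proof}
Apply~\eqref{eq:LDPY} to preimages under the continuous map $\ell\mapsto\ell(f)$.
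This shows that the real random variables $L_t(f)$ satisfy an LDP with the good
rate function $u\mapsto\inf\{J(\ell):\ell(f)=u\}$. By~\eqref{eq:kappa}, there is
a constant $C$ such that $2|f|\leq\Phi+C$, so that
$\E_x[\e^{2t|L_t(f)|}]\leq W(x)\,\e^{(c_0+C)t}$ by~\eqref{eq:tail}. Varadhan's
lemma now gives the existence of the limit and the first formula. The limit is
bounded above by the same estimate, and bounded below because $J$ has a zero. The
second formula is the Fenchel--Moreau theorem for the convex lower semicontinuous
function~$J$.
\end{proof}

It remains to return from linear forms to measures. A form of finite rate is
almost invariant under $P_s$ for small~$s$, and so it inherits the regularity of
the transition kernel.

\begin{lemma}
\label{lem:measure}
Let $\ell\in\Y$ satisfy $J(\ell)<+\infty$. For all $s>0$ and all measurable
$\varphi:\X\to[0,1]$,
\begin{equation}
\label{eq:almostinv}
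|\ell(\varphi)-\ell(P_s\varphi)|\leq\sqrt{sJ(\ell)/2}.
\end{equation}
Moreover, $\ell$ belongs to $\Pk$ and is absolutely continuous with respect to
the Lebesgue measure.
\end{lemma}

\begin{proof}
Let $g=\varphi-P_s\varphi$ and $\theta\in\R$. For $r\geq0$ and $n\geq1$,
\[
Z_r:=\sum_{j=0}^{n-1}g(X_{r+js})=\varphi(X_r)-\varphi(X_{r+ns})
+\sum_{j=1}^n\big[\varphi(X_{r+js})-P_s\varphi(X_{r+(j-1)s})\big].
\]
Each bracket is a $[0,1]$-valued variable minus its conditional expectation given
the past up to time $r+(j-1)s$. Applying Hoeffding's lemma $n$ times, we get
$\E_x[\e^{\theta Z_r}]\leq\e^{|\theta|+n\theta^2/8}$. By Jensen's inequality,
\[
\E_x\Big[\e^{\frac\theta s\int_0^{ns}g(X_r)\,dr}\Big]
=\E_x\Big[\e^{\frac\theta s\int_0^sZ_r\,dr}\Big]
\leq\frac1s\int_0^s\E_x\big[\e^{\theta Z_r}\big]\,dr
\leq\e^{|\theta|+n\theta^2/8}.
\]
Letting $n\to+\infty$ gives $\lambda(\theta g/s)\leq\theta^2/(8s)$. Hence
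$\theta\ell(g)\leq sJ(\ell)+\theta^2/8$ by~\eqref{eq:duality}, and the choice
$\theta=4\ell(g)$ proves~\eqref{eq:almostinv}.

By Lemma~\ref{lem:LDP}, $\ell\in\mathcal C_N$ for some $N$. Let $K_\rho$ be the
closed ball of radius $\rho$ around the origin. The form $\ell$ is nonnegative on
nonnegative functions, satisfies $\ell(1)=1$, and, for large~$\rho$,
\begin{equation}
\label{eq:tight}
\ell(\kappa\ind_{K_\rho^c})\leq N\sup_{K_\rho^c}\frac\kappa\Phi.
\end{equation}
Indeed, these conditions are closed in $\Y$ and hold for every probability
measure $\nu$ with $\nu(\Phi)\leq N$. The right-hand side of~\eqref{eq:tight}
tends to $0$ as $\rho\to+\infty$.

For a Borel set $D\subset\X$, apply~\eqref{eq:almostinv} to
$\varphi=\ind_{D\cap K_\rho}$. Since
$P_s\varphi\leq\ind_{K_\rho^c}+|D\cap K_\rho|\max_{K_\rho\times K_\rho}p_s$, we
find
\[
\ell(\ind_D)\leq\ell(\ind_{K_\rho^c})+\ell(\varphi)
\leq2\ell(\ind_{K_\rho^c})+\sqrt{sJ(\ell)/2}
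+|D\cap K_\rho|\max_{K_\rho\times K_\rho}p_s.
\]
Suppose that Borel sets $D_n$ decrease to a Lebesgue-null set. Letting
$n\to+\infty$, and then $\rho\to+\infty$ and $s\to0$, we see that
$\ell(\ind_{D_n})\to0$. The finitely additive set function $\nu(D)=\ell(\ind_D)$
is therefore a probability measure, and it is absolutely continuous.

The forms $\ell$ and $\nu$ agree on simple functions, hence on bounded ones by
uniform approximation. For $0\leq f\in\Bk$, the function $f\ind_{K_\rho}$ is
bounded, so~\eqref{eq:tight} and monotone convergence give
\[
\ell(f)=\lim_{\rho\to+\infty}\ell(f\ind_{K_\rho})
=\lim_{\rho\to+\infty}\nu(f\ind_{K_\rho})=\nu(f).
\]
Thus $\nu\in\Pk$ and $\ell=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:LDP}]
Let $\mu$ be a zero of $J$. By Lemma~\ref{lem:measure}, it belongs to $\Pk$ and
is invariant. Since $p_1>0$, the measure $\mu=\mu P_1$ is equivalent to the
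Lebesgue measure. Suppose that $\mu'\neq\mu$ is another invariant probability
measure, and let $\eta=\mu-\mu'$. Both $\eta^+P_1$ and $\eta^-P_1$ have
everywhere positive densities, so the total variation of their difference
$\eta P_1$ is strictly smaller than that of~$\eta$. This contradicts
$\eta P_1=\eta$. Hence $\mu$ is the only invariant probability measure, and
consequently the only zero of~$J$.

Item~(i) follows from Lemma~\ref{lem:duality}, since the first expression
in~\eqref{eq:duality} is convex in $f$ and does not involve~$x$. By
Lemma~\ref{lem:measure}, $J$ is infinite outside $\{\nu\in\Pk:\nu\ll\mu\}$.
Together with~\eqref{eq:duality}, this shows that $I=J$ on $\Pk$ and that $I$ and
$J$ have the same level sets. So $I$ is good, and~(iii) holds. Given $\Gamma$,
write $\mathring\Gamma=O\cap\Pk$ and $\bar\Gamma=F\cap\Pk$ with $O$ open and $F$
closed in~$\Y$. As $L_t\in\Pk$, the bounds~\eqref{eq:LDPY} give~\eqref{eq:LDP},
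which completes the proof of~(ii).

For~(iv), let $0\leq f\in\Bk$ and $\delta>0$. The good rate function $J$ has no
zero in the closed set $\{\ell:|\ell(f)-\mu(f)|\geq\delta\}$, so its infimum
there is positive. By~\eqref{eq:LDPY} and the Borel--Cantelli lemma,
$L_n(f)\to\mu(f)$ almost surely along the integers. Since
\[
\frac n{n+1}L_n(f)\leq L_t(f)\leq\frac{n+1}nL_{n+1}(f)
\qquad\text{for }n\leq t\leq n+1,
\]
the convergence holds along real times. It extends to every $f\in\Bk$ by
linearity. This proves~(iv), because $\mathcal U$ contains a neighborhood of
$\mu$ defined by finitely many such functions.
\end{proof}

\appendix

\section{Classical tools}
\label{sec:tools}

Besides basic measure theory and stochastic calculus, Section~\ref{sec:proofs}
uses four textbook results.

\begin{itemize}
\item \emph{Banach--Alaoglu theorem.} Closed balls in the dual of a Banach space
are weak-$*$ compact.

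\item \emph{Fenchel--Moreau theorem} \cite[Lemma~4.5.8]{DZ}. A convex lower
semicontinuous function from a Hausdorff locally convex space to
$(-\infty,+\infty]$ equals its Legendre biconjugate. We apply this on $\Y$, whose
continuous linear forms are the maps $\ell\mapsto\ell(f)$ with $f\in\Bk$.

\item \emph{Varadhan's lemma on $\R$} \cite[Theorem~4.3.1]{DZ}. If real random
variables $Y_t$ satisfy an LDP at speed $t$ with good rate function $j$, and if
$\limsup_tt^{-1}\log\E[\e^{2tY_t}]<+\infty$, then
$t^{-1}\log\E[\e^{tY_t}]\to\sup_{u\in\R}\{u-j(u)\}$.

\item \emph{Hoeffding's lemma} \cite{Hoeffding}. If $0\leq Y\leq1$, then
$\E[\e^{\theta(Y-\E[Y])}]\leq\e^{\theta^2/8}$ for all $\theta\in\R$.
\end{itemize}

Proposition~\ref{prop:density} relies on two results about finite time intervals,
both of which are also used in~\cite{FS}.

\begin{itemize}
\item \emph{H\"ormander's theorem} \cite{Hormander,IK}. Under
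Assumption~\ref{as:hypo}, a non-exploding solution of~\eqref{eq:SDE} has a
transition density $p_t(x,y)$ which is smooth on $(0,+\infty)\times\X\times\X$
and satisfies $\partial_tp=\Lc_xp$.

\item \emph{Support theorem} \cite{SV}. Let $b$ and $\sigma$ be smooth with
compact support, and let $\phi$ solve $\dot\phi=\tilde b(\phi)+\sigma(\phi)u$ on
$[0,T]$ with $u$ continuous and $\phi(0)=x$. Then
$\proba_x(\sup_{s\leq T}|X_s-\phi(s)|<\delta)>0$ for every $\delta>0$.
\end{itemize}

\section{Proof of Proposition~\ref{prop:density}}
\label{sec:density}

Smooth coefficients give a unique strong solution up to explosion. Let $\zeta_n$
be the first time at which $W(X_t)\geq n$. From $\Lc W\leq c_0W$ we get
$n\,\proba_x(\zeta_n\leq t)\leq\e^{c_0t}W(x)$, which excludes explosion.
H\"ormander's theorem then provides a smooth density. The probability of staying
in a tube around a controlled path does not change if $b$ and $\sigma$ are cut
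off outside a neighborhood of the tube. Hence Assumption~\ref{as:control} and the
support theorem imply~\eqref{eq:irr}.

We deduce that $p_t(x,y)>0$, for given $t$, $x$ and $y$, by a barrier argument of
the usual parabolic type. The formal adjoint of $\Lc$ has the form
$\Lc^\dag=S:\nabla^2+\beta\cdot\nabla+\gamma$ with $\beta$ and $\gamma$ smooth.
For $r\geq0$, set $g(r,z)=1-|z-y|^2-cr$ and $\chi=g_+^3$. The function $\chi$ is
$C^2$ and compactly supported in~$z$. If $c>0$ is large enough, then
\[
(\Lc^\dag-\partial_r)\chi=6g_+\,\nabla g\cdot S\nabla g
+3g_+^2\Big(c+S:\nabla^2g+\beta\cdot\nabla g+\frac{\gamma g}3\Big)\geq0,
\]
because $|z-y|<1$ and $g\leq1$ wherever $g>0$. Fix $0<s<\min(t,1/c)$. For a
continuous and compactly supported $\psi\geq0$, the backward equation gives
\[
\frac d{dr}\int_\X\chi(r,z)\,P_{s-r}\psi(z)\,dz
=\int_\X(\partial_r\chi-\Lc^\dag\chi)(r,z)\,P_{s-r}\psi(z)\,dz\leq0,
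\qquad0\leq r<s.
\]
As $r\to s$, the function $P_{s-r}\psi$ converges to $\psi$ pointwise and
boundedly, so $\int\chi(0,\cdot)P_s\psi\geq\int\chi(s,\cdot)\psi$. Letting $\psi$
run through an approximation of $\delta_y$, we obtain
\[
\int_\X\chi(0,z)\,p_s(z,y)\,dz\geq(1-cs)^3>0.
\]
By continuity, there are $\alpha>0$, a nonempty open set $O$ and a neighborhood
$O'$ of $y$ such that $p_s\geq\alpha$ on $O\times O'$. The Markov property gives
$p_t(x,\cdot)\geq\alpha\,\proba_x(X_{t-s}\in O)$ almost everywhere on $O'$, and
thus at $y$ by continuity. This lower bound is positive by~\eqref{eq:irr}. \qed

\section{The drift in the controllability assumption}
\label{sec:example}

The following example justifies the last claim of Remark~\ref{rem:assumptions}.
It plays no role in the proof of Theorem~\ref{theo:LDP}. Consider
\[
dq_t=-q_t\,dt+\sqrt2\,dB_t,\qquad dz_t=v(q_t,z_t)\,dt,\qquad
v(q,z)=z-z^3+\tfrac15\arctan q,
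\]
and set $X=(q,z+q^3/6)$, a polynomial change of variables with polynomial
inverse. Then $X$ solves~\eqref{eq:SDE} with $b=(-q,\,v+q-q^3/2)$ and
$\sigma=\sqrt2\,(1,q^2/2)^T$. In the variables $(q,z)$ the generator is
$\partial_q^2-q\partial_q+v\partial_z$, and Assumption~\ref{as:hypo} holds
because $\partial_qv>0$. Assumption~\ref{as:lyap} holds with $\kappa=1$ and
\[
W=\e^{(q^2+z^2)/4},\qquad\Psi=\frac{q^2}4-\frac{zv}2-\frac12.
\]
The additional conditions of~\cite{FS} are met by $\mathscr W=W^{1/4}$, for which
$-\Lc\mathscr W/\mathscr W=7q^2/64-zv/8-1/8$.

The control system written with the It\^o drift $b$ reads
\[
\dot q=-q+\sqrt2\,u,\qquad\dot z=z-z^3+q+\tfrac15\arctan q.
\]
It joins any two points in any positive time. To see this, choose a smooth path
$z$ with the required values and derivatives at both ends. Recover $q$ from the
second equation, using that $q\mapsto q+\frac15\arctan q$ is a diffeomorphism
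of~$\R$, and then $u$ from the first.

On the other hand, $v(q,1/2)>0>v(q,-1/2)$ for all $q$, since $\pi/10<3/8$. The
diffusion can therefore leave neither $\{z\geq1/2\}$ nor $\{z\leq-1/2\}$. For
$f=\ind_{\{z>0\}}$, the limit~\eqref{eq:lambda} equals $1$ when the process
starts in the first set and $0$ when it starts in the second.

\end{document}
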